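\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FPA}{{\sf FPA}}
\newcommand{\OPT}{{\sf OPT}}
\newcommand{\PoA}{{\sf PoA}}
\newcommand{\PoS}{{\sf PoS}}
\newcommand{\BNE}{{\sf BNE}}
\newcommand{\BCE}{{\sf BCE}}
\newcommand{\BCCE}{{\sf BCCE}}
\newcommand{\SFCE}{{\sf SFCE}}
\newcommand{\ANFCE}{{\sf ANFCE}}
\newcommand{\ANFCCE}{{\sf ANFCCE}}
\newcommand{\Com}{{\sf Com}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\win}{\mathrm{x}}
\newcommand{\dd}{\,\mathrm{d}}
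\DeclareMathOperator{\supp}{supp}

\title{The Price of Stability for First Price Auction with a Mediator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Lu proved that the Price of Stability (\PoS) of the first-price auction at Bayesian Nash equilibria is $1-1/e^2$ for independent valuations and $1-1/e$ for correlated valuations. They also showed that it rises to $1$ at correlated equilibria whose mediator observes all values. We extend their two bounds to standard notions of correlated equilibrium in which values stay private.
\begin{itemize}
\item Independent valuations: The tight \PoS{} is $1-1/e^2$ for strategic-form correlated equilibria, agent-normal-form correlated equilibria, and communication equilibria.

This follows from a uniqueness theorem. If every bidder has value zero with positive probability, then every communication equilibrium gives the Bayesian Nash distribution of the winner, her value and the price. The number of bidders and their bounded value distributions are otherwise arbitrary. Without the hypothesis on zero values, the theorem is false.

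\item Correlated valuations: The tight \PoS{} is $1-1/e$ for strategic-form and agent-normal-form correlated equilibria, and even for agent-normal-form coarse correlated equilibria.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

The first-price auction sells an item to the highest bidder at her own bid. Different bidders shade their bids by different amounts, so the winner need not have the highest value. For a distribution $\bV$ of value profiles, let $\OPT(\bV)$ be the expected highest value. For an equilibrium $\pi$, let $\FPA(\bV,\pi)$ be the expected value of the winner. Two ratios measure the loss of efficiency.

\begin{definition}[Price of Anarchy and Price of Stability \cite{KP99,ADKTWR08}]
For an equilibrium concept $\mathcal{C}$,
\[
\PoA=\inf_{\bV}\ \inf_{\pi\in\mathcal{C}(\bV)}\frac{\FPA(\bV,\pi)}{\OPT(\bV)},
\qquad
\PoS=\inf_{\bV}\ \sup_{\pi\in\mathcal{C}(\bV)}\frac{\FPA(\bV,\pi)}{\OPT(\bV)}.
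\]
Here $\mathcal{C}(\bV)$ collects the equilibria under all tie-breaking rules, and $\bV$ ranges over the instances with $\OPT(\bV)>0$ and $\mathcal{C}(\bV)\neq\emptyset$.
\end{definition}

For Bayesian Nash equilibria (\BNE) the two ratios coincide. They equal $1-1/e^2$ for independent valuations \cite{JL22,JL23} and $1-1/e$ for correlated valuations \cite{ST13,S14,JL23}. Jin and Lu \cite{JL23} also proved $\PoS=1$ for Bayesian correlated equilibria (\BCE), which suggests that a mediator can remove the inefficiency. Three questions remain.

First, the mediator of \cite{JL23} observes every value and tells the highest-value bidder to bid the second-highest value. Can a mediator who observes no values help? The corresponding concepts \cite{A74,F93} are the strategic-form and agent-normal-form correlated equilibria (\SFCE{} and \ANFCE). The coarse version of the latter (\ANFCCE) describes the outcomes of no-regret learning \cite{HST15}.

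Second, a mediator could ask the bidders for their values. A bidder may then report a low value, so that her rivals are told to bid less, and outbid them. Schemes that withstand such deviations are the communication equilibria (\Com) \cite{M82,F86}. Can they be more efficient than \BNE?

Third, the upper bounds of \cite{JL23} rest on the uniqueness of \BNE{} in particular instances. Does some form of uniqueness survive when bids can be correlated?

\subsection{Our results}

The tight \PoS{} bounds are summarized below. The concepts are defined in Section~\ref{sec:prelim}.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
 & Independent Valuations & Correlated Valuations\\
\hline
\BNE & $1-1/e^2$ \cite{JL23} & $1-1/e$ \cite{JL23}\\
\hline
\SFCE, \ANFCE & $1-1/e^2$ [Theorem~\ref{thm:independent}] & $1-1/e$ [Theorem~\ref{thm:correlated}]\\
\hline
\Com & $1-1/e^2$ [Theorem~\ref{thm:independent}] & open, in $[1-1/e,\,1-1/e^2]$\\
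\hline
\ANFCCE & open, at least $1-1/e^2$ & $1-1/e$ [Theorem~\ref{thm:correlated}]\\
\hline
\BCE, \BCCE & $1$ \cite{JL23} & $1$ \cite{JL23}\\
\hline
\end{tabular}
\end{center}

Each of these concepts contains \BNE, so the new upper bounds strengthen those of \cite{JL23}. They hold under every tie-breaking rule and allow overbidding.

For independent valuations we prove more than a worst-case bound. Call an instance \emph{grounded} if the values are independent and each is zero with positive probability. Every independent instance is arbitrarily close to a grounded one in total variation. Theorem~\ref{thm:unique} shows that, on every grounded instance, all communication equilibria have the \BNE{} outcome. A mediator therefore cannot change the welfare, the revenue or the bidders' utilities, and $\PoA=\PoS=1-1/e^2$ on this class. The proof combines the incentive constraints with explicit weights taken from a \BNE{} and finds that all of the combined constraints must be tight.

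One would like this uniqueness for all independent instances, but that statement is false. Theorem~\ref{thm:counter} gives a communication equilibrium with efficiency $55/64<1-1/e^2$, worse than any \BNE. It uses a bidder with a deterministic positive value and a loser who overbids. We do not know whether uniqueness holds for all atomless distributions with a common lowest value, or for all instances when overbidding is forbidden.

\subsection{Related works}

The \PoA{} bound $1-1/e$ is due to Syrgkanis and Tardos \cite{ST13,S14}. For \BNE{} with independent valuations it was improved by Hoy, Taggart and Wang \cite{HTW18} and made tight by Jin and Lu \cite{JL22}. Trivedi et al.\ \cite{TEA26} extend the last bound to nearly independent valuations. Our hard instances are adapted from those of \cite{JL22,JL23,S14}. Forges \cite{F93} compares the notions of correlated equilibrium in Bayesian games. Fujii \cite{Fuj23} gives learning dynamics for communication equilibria, and separates the notions by their \PoA{} and \PoS{} in games with submodular welfare \cite{Fuj25}.

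The closest precedent for Theorem~\ref{thm:unique} is the work of Lopomo, Marx and Sun \cite{LMS11}. Using linear programming, they show that in certain simple environments a bidding ring gains nothing in a first-price auction if it cannot control its members' bids. They give numerical evidence for more complex environments. Pavlov \cite{P23} proves that communication does not change payoffs in two-bidder all-pay auctions. For deterministic values, Feldman, Lucier and Nisan \cite{FLN16} show that correlated equilibria have the outcomes of mixtures of Nash equilibria. For symmetric bidders, Ahunbay and Bichler \cite{AB25} construct dual certificates for the uniqueness of coarse equilibria under restrictions on the strategies and the prior, and B\"urgermeister et al.\ \cite{BDB26} give numerical evidence that finer equilibrium sets shrink to the \BNE. Uniqueness of the \BNE{} itself is classical under regularity assumptions \cite{MR03,L06}.

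The deviation ``raise every recommended bid below $c$ to $c$'' is the uniform upward deviation of Bergemann, Brooks and Morris \cite{BBM17}. We combine it with a false report.

\section{Notation and Preliminaries}
\label{sec:prelim}

There are $n\ge2$ bidders with values $\bv\sim\bV$. Values are bounded, and we scale them to lie in $[0,1]$. Bids are nonnegative. The winner $\win$ is a highest bidder, chosen by a possibly randomized tie-breaking rule, and she pays the price $p=\max_i b_i$. We identify a distribution with its CDF and write $V_i$ for the distribution of $v_i$.

A \emph{mediator} is a randomized map from reported value profiles to bid profiles. Each bidder is told only her own bid. When everyone is truthful and obedient, the joint law of $(\bv,\win,p)$ is called the \emph{outcome}, and the interim utilities are
\[
u_i(v)=\E\big[(v-p)\,\one[\win=i]\ \big|\ v_i=v\big].
\]
A mediator is \emph{value-blind} if $b_i=s_i(v_i,\omega)$ for a random variable $\omega$ independent of $\bv$.

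\begin{definition}[Equilibria]
Each concept below requires that no bidder $i$ with a value $v\in\supp V_i$ can earn more than $u_i(v)$ by a deviation of the stated kind.
\begin{itemize}
\item \BCE: report truthfully, then bid any function of the recommended bid.
\item \BCCE: report truthfully, then submit a fixed bid.
\item \Com: report any value in $\supp V_i$, then bid any function of the recommended bid.
\item \ANFCE{} and \ANFCCE: as for \BCE{} and \BCCE, with a value-blind mediator.
\item \SFCE: the mediator has the form $b_i=s_i(v_i,\sigma_i)$, where $(\sigma_1,\dots,\sigma_n)$ is independent of $\bv$, and bidder $i$ may bid any function of $\sigma_i$.
\end{itemize}
A \BNE{} is an \SFCE{} whose signals $\sigma_i$ are mutually independent.
\end{definition}

The concepts \BCE{} and \BCCE{} are those of \cite{JL23}. The definitions give
\[
\BNE\subseteq\SFCE\subseteq\Com\cap\ANFCE,\qquad
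\Com\cup\ANFCE\subseteq\BCE\subseteq\BCCE,\qquad
\ANFCE\subseteq\ANFCCE\subseteq\BCCE.
\]

\begin{proposition}[\cite{ST13,S14}]
\label{prop:smooth}
Every \BCCE{} of every instance has welfare at least $(1-1/e)\OPT(\bV)$.
\end{proposition}

\subsection{Independent valuations}

We use the following known results. The first three are collected in \cite[Section~2]{JL23}.

\begin{proposition}[\cite{L96,JL22}]
\label{prop:known}
Every independent instance has a \BNE{} under some tie-breaking rule. In any \BNE, let $\gamma$ and $\lambda$ be the infimum and supremum of the support of the price. Then:
\begin{enumerate}
\item No bid distribution has an atom in $(\gamma,\lambda]$.
\item For each $i$, the CDF of the highest bid of the other bidders is strictly increasing on $[\gamma,\lambda]$.
\item At most one bidder has a positive probability of bidding $\gamma$ with a value above $\gamma$. If there is such a bidder, she almost surely wins the ties at $\gamma$.
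\item The welfare is at least $(1-1/e^2)\OPT(\bV)$.
\end{enumerate}
\end{proposition}

Until the end of Section~\ref{sec:unique}, fix a grounded instance and one \BNE{} of it, called the \emph{reference}. Let $B_i$ be its bid distributions, and put
\[
\calB=\prod_j B_j,\qquad G_i=\prod_{j\ne i}B_j,\qquad z_i=B_i(0).
\]
The all-zero value profile has positive probability, and a positive price there would give the winner a negative utility. Hence zero values bid zero, $\gamma=0$, and $z_i\ge V_i(0)>0$. By Proposition~\ref{prop:known}, the functions $B_i$, $G_i$ and $\calB$ are continuous and positive on $[0,\infty)$, and there is a bidder $h$ such that $z_j=V_j(0)$ for all $j\ne h$. Moreover,
\begin{equation}
\label{eq:two}
\text{every nondegenerate subinterval of $[0,\lambda]$ has positive mass under at least two of the $B_i$.}
\end{equation}

Define $u_i^*(v)=\max_{b\ge0}(v-b)G_i(b)\ge vG_i(0)$, and call the maximizers the \emph{best responses} of $v$. They lie in $[0,\lambda]$, and the set of pairs (value, best response) is closed. This set is also \emph{monotone}: if $b$ and $b'$ are best responses of $v<v'$, then $b\le b'$. Indeed, adding the two optimality conditions gives $G_i(b')\ge G_i(b)$, so $b'<b$ would make $b'$ strictly better than $b$ for $v$.

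Let $\nu_i$ and $\beta_i$ be the left-continuous quantile functions of $V_i$ and $B_i$. Reference bids are almost surely best responses, so monotonicity and closedness show that
\[
\beta_i(q)\ \text{is a best response of}\ \nu_i(q)\ \text{for every } q\in(0,1].
\]
For $q>z_i$ we have $B_i(\beta_i(q))=q$ and $0<\beta_i(q)<\nu_i(q)$. By closedness, each positive $b\in\supp B_i$ is a best response of some value larger than $b$.

\begin{lemma}[Convexity]
\label{lem:convex}
The function $1/\calB$ is strictly convex on $[0,\lambda]$. In particular, $\calB$ and all $B_i$ are locally Lipschitz on $(0,\lambda)$.
\end{lemma}

\begin{proof}
Suppose not. Then on some interval the difference between $1/\calB$ and its chord attains its maximum at an interior point $b$. So for some real $a_0$ and all small $|t|$,
\[
\calB(b)/\calB(b+t)\le 1-a_0t.
\]
Let $A=\{i: b\in\supp B_i\}$ and $k=|A|$. By \eqref{eq:two}, $k\ge2$. For $i\in A$, the bid $b$ is a best response of some $\varphi_i>b$. With $a_i=1/(\varphi_i-b)>0$ this gives
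\[
1-a_it\le G_i(b)/G_i(b+t).
\]
For $t<0$ the right side is at most $\calB(b)/\calB(b+t)$, because $B_i$ is nondecreasing. Hence $a_i\le a_0$.

Near $b$, the product $\prod_{i\in A}G_i$ is a constant multiple of $\calB^{k-1}$. Therefore $\prod_{i\in A}(1-a_it)\le(1-a_0t)^{k-1}$ for all small $|t|$. Taking logarithms and comparing the terms of first and second order,
\[
\sum_{i\in A}a_i=(k-1)a_0,\qquad \sum_{i\in A}a_i^2\ge(k-1)a_0^2 .
\]
Thus $\sum_{i\in A}a_i(a_0-a_i)\le0$. This forces $a_i=a_0>0$ for all $i\in A$, contradicting the first equation.

Convex functions are locally Lipschitz in the interior of their domain, and $B_i(y)/B_i(x)\le\calB(y)/\calB(x)$ for $x<y$. This proves the last claim.
\end{proof}

\begin{lemma}[Supports]
\label{lem:support}
For each $q\in(0,1]$, every best response of $v=\nu_i(q)$ lies in $\supp B_i$.
\end{lemma}

\begin{proof}
Suppose a best response $b$ lies outside $\supp B_i$, and let $s=B_i(b)$.

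If $q\le s$, then $\nu_i(s)\ge v$ has the best response $\beta_i(s)<b$. Monotonicity forces $\nu_i(s)=v$, so $\beta_i(s)$ is a best response of $v$.

If $q>s$, then for each $s'\in(s,q]$ the value $\nu_i(s')\le v$ has the best response $\beta_i(s')>b$, so $\nu_i(s')=v$. Letting $s'\downarrow s$, the first point of $\supp B_i$ above $b$ is a best response of $v$.

In both cases $v>0$ has two distinct best responses, and $B_i\equiv s$ between them. On that interval, $1/G_i=s/\calB$ lies above the line $x\mapsto(v-x)/u_i^*(v)$ and meets it at both ends. This contradicts Lemma~\ref{lem:convex}.
\end{proof}

\section{Uniqueness of Mediated Outcomes}
\label{sec:unique}

Call two outcomes \emph{equivalent} if they give the same distribution to $(\win,v_{\win},p)$ on the event $\{v_{\win}>0\}$. In equilibrium a winner with value zero pays nothing. Equivalent equilibrium outcomes therefore have the same welfare, the same revenue and, almost everywhere, the same interim utilities.

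\begin{theorem}[Uniqueness]
\label{thm:unique}
For a grounded instance and any tie-breaking rule, the outcome of every communication equilibrium is equivalent to that of the reference \BNE. If each $V_i$ has at most one positive point in its support, the same holds for every \ANFCE.
\end{theorem}

The proof has three steps. We first extract a family of linear inequalities from the equilibrium conditions. We then add them with weights under which the winner's term at price $p$ is at most $1/\calB(p)$, whoever she is. Since somebody always wins, the sum telescopes and leaves no slack. Finally, the tight inequalities yield a differential equation for the distribution of the price.

\subsection{The incentive constraints}

Call an outcome \emph{admissible} if, for each bidder $i$, we have $u_i(0)\ge0$ and
\begin{equation}
\label{eq:adm}
u_i(v)\ \ge\ (v-c)\Pr[p\le c\mid v_i=v']+\E\big[(v-p)\,\one[\win=i,\ p>c]\ \big|\ v_i=v'\big]
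\end{equation}
for all $v'\le v$ in $\supp V_i$ and all $c\in[0,v)$.

\begin{lemma}[Admissibility]
\label{lem:adm}
The outcomes of the equilibria in Theorem~\ref{thm:unique} are admissible.
\end{lemma}

\begin{proof}
Bidding zero shows that $u_i(0)\ge0$.

In a communication equilibrium, let a bidder with value $v$ report $v'$ and replace each recommendation $b_i\le c$ by $c+\eta<v$. By independence, the recommended bids are distributed as they are given $v_i=v'$. When $b_i>c$, the allocation and price do not change. When $b_i\le c$, her utility is nonnegative, and she wins if all recommended bids are at most $c$. Letting $\eta\downarrow0$ gives \eqref{eq:adm}.

In an \ANFCE{} the same argument covers $v'=v$. Under the hypothesis on the supports, only $v'=0$ remains. Then the last term of \eqref{eq:adm} vanishes, because $u_i(0)\ge0$. The highest competing bid $m$ is independent of $v_i$, so fixed bids just above $c$ give
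\[
u_i(v)\ge(v-c)\Pr[m\le c]\ge(v-c)\Pr[p\le c\mid v_i=0].\qedhere
\]
\end{proof}

From now on, fix any admissible outcome. A winner with value zero pays nothing, so the price at the all-zero profile is zero. Taking $v'=c=0$ in \eqref{eq:adm},
\begin{equation}
\label{eq:zero}
u_i(v)\ \ge\ v\Pr[p=0\mid v_i=0]\ \ge\ v\prod_{j\ne i}V_j(0).
\end{equation}
In particular, expected payments are finite. Realize the values as $v_i=\nu_i(q_i)$ with independent uniform quantiles $q_i$, where $(\win,p)$ depends on the quantiles only through the values. Put
\[
P(c)=\Pr[p\le c],\qquad P_i(c)=\Pr[\win=i,\ p\le c],\qquad Q_i=P-P_i .
\]

\begin{lemma}
\label{lem:master}
Let $s>V_i(0)$, $v=\nu_i(s)$ and $c\in[0,v)$. Then
\begin{equation}
\label{eq:master}
(v-c)P(c)\ \le\ s\,u_i(v)+\E\Big[(v-p)\,\one[\win=i]\,\big(\one[p\le c]-\one[q_i\le s]\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:adm} over $v'=\nu_i(q)$ with $q\le s$ gives
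\[
(v-c)\Pr[p\le c,\ q_i\le s]\le s\,u_i(v)-\E\big[(v-p)\,\one[\win=i,\ p>c,\ q_i\le s]\big].
\]
For a value $w\ge v$, inequality \eqref{eq:adm} with both values equal to $w$ reads
\[
(w-c)\Pr[p\le c\mid v_i=w]\le\E\big[(w-p)\,\one[\win=i,\ p\le c]\ \big|\ v_i=w\big].
\]
Since $\Pr[p\le c\mid v_i=w]\ge\Pr[\win=i,\ p\le c\mid v_i=w]$, this remains true when the coefficients $w-c$ and $w-p$ are replaced by $v-c$ and $v-p$. Integrating over $w=\nu_i(q)$ with $q>s$ gives
\[
(v-c)\Pr[p\le c,\ q_i>s]\le\E\big[(v-p)\,\one[\win=i,\ p\le c,\ q_i>s]\big].
\]
Add this to the first inequality.
\end{proof}

\subsection{The dual certificate}

For $s>V_i(0)$, write $U_i(s)=u_i(\nu_i(s))/u_i^*(\nu_i(s))$.

\begin{lemma}[Tightness]
\label{lem:tight}
The following hold:
\begin{enumerate}
\item[(a)] Almost surely, the price is a best response of the winner's value.
\item[(b)] For each $i$ and almost every $s\in(z_i,1)$, equality holds in \eqref{eq:master} at $c=\beta_i(s)$.
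\item[(c)] $U_h(s)=1$ for almost every $s\in(V_h(0),z_h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a bidder $i$. For $s>V_i(0)$, consider the affine function
\[
F_s(b)=\frac{\nu_i(s)-b}{u_i^*(\nu_i(s))}.
\]
We have $F_s(b)\le1/G_i(b)$, with equality exactly when $b$ is a best response of $\nu_i(s)$. Also
\begin{equation}
\label{eq:cross}
F_s(b)\ge F_q(b)\qquad\text{if } V_i(0)<q\le s \text{ and } b\ge\beta_i(s),
\end{equation}
because $F_s-F_q$ has nonnegative slope and is nonnegative at $\beta_i(s)$. Finally, $U_i(s)=\E[F_s(p)\one[\win=i]\mid q_i=s]$.

\medskip\noindent\textbf{Integrating the constraints.}
For $s>z_i$, take $c=\beta_i(s)$ in \eqref{eq:master} and divide by $s^2u_i^*(\nu_i(s))$. Since $u_i^*(\nu_i(s))=(\nu_i(s)-c)G_i(c)$ and $B_i(c)=s$, we get
\begin{equation}
\label{eq:scaled}
\frac{P(\beta_i(s))}{\calB(\beta_i(s))}\cdot\frac1s
\ \le\ \frac{U_i(s)}{s}+\frac1{s^2}\,\E\Big[F_s(p)\,\one[\win=i]\,\big(\one[p\le\beta_i(s)]-\one[q_i\le s]\big)\Big].
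\end{equation}
Integrate over $s\in(z_i,1)$. The variable inside the expectation is at least $-1/G_i(0)$, so we may exchange the order of integration.

Let $r=B_i(p)$ and $\bar q=\max(q_i,z_i)$. Apart from $s=r$, we have $p\le\beta_i(s)$ if and only if $s\ge r$. On $\{\win=i\}$ the inner integral is therefore the oriented integral $\int_r^{\bar q}F_s(p)s^{-2}\dd s$. It vanishes if $v_i=0$, since then $p=0$ and $r=\bar q=z_i$. Adding $\frac1{z_i}\int_{V_i(0)}^{z_i}U_i$ to both sides yields
\begin{equation}
\label{eq:one}
\int_{(0,\infty)}\frac{P}{\calB}\,\frac{\mathrm{d}B_i}{B_i}+\frac1{z_i}\int_{V_i(0)}^{z_i}U_i(s)\dd s
\ \le\ \E\big[K\cdot\one[\win=i,\ v_i>0]\big],
\end{equation}
where
\[
K=\frac{F_{q_i}(p)}{\bar q}+\int_r^{\bar q}\frac{F_s(p)}{s^2}\dd s .
\]

\medskip\noindent\textbf{A pointwise bound.}
We claim that $K\le1/\calB(p)$, and that equality forces $F_{q_i}(p)=1/G_i(p)$. If $r\le\bar q$, bounding every $F_s(p)$ by $1/G_i(p)$ gives
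\[
K\le\frac1{G_i(p)}\Big(\frac1{\bar q}+\frac1r-\frac1{\bar q}\Big)=\frac1{\calB(p)}.
\]
If $r>\bar q$, then \eqref{eq:cross} gives $F_s(p)\ge F_{q_i}(p)$ for $s\in(\bar q,r)$, so
\[
K\le F_{q_i}(p)\Big(\frac1{\bar q}-\Big(\frac1{\bar q}-\frac1r\Big)\Big)=\frac{F_{q_i}(p)}{r}\le\frac1{\calB(p)}.
\]
The statement about equality follows in both cases.

\medskip\noindent\textbf{Summing over the bidders.}
The $B_i$ are continuous, so $\sum_i\mathrm{d}B_i/B_i=\mathrm{d}\calB/\calB$ on $(0,\infty)$. Moreover,
\[
\E\Big[\frac1{\calB(p)}\Big]=1+\E\int_{(0,\infty)}\one[p\le c]\,\frac{\mathrm{d}\calB(c)}{\calB(c)^2}
=1+\int_{(0,\infty)}\frac{P}{\calB}\,\frac{\mathrm{d}\calB}{\calB}.
\]
Sum \eqref{eq:one} over $i$ and use $K\le1/\calB(p)$. The integrals involving $P$ are finite and cancel. Recalling that $z_j=V_j(0)$ for $j\neq h$, we are left with
\begin{equation}
\label{eq:boundary}
\frac1{z_h}\int_{V_h(0)}^{z_h}U_h(s)\dd s+\frac{\Pr[v_{\win}=0]}{\calB(0)}\ \le\ 1 .
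\end{equation}
For $s\in(V_h(0),z_h]$ we have $\beta_h(s)=0$, so $u_h^*(\nu_h(s))=\nu_h(s)\prod_{j\ne h}V_j(0)$. Thus $U_h(s)\ge1$ by \eqref{eq:zero}. Also
\[
\Pr[v_{\win}=0]\ge\prod_jV_j(0)=\calB(0)\,V_h(0)/z_h.
\]
The left side of \eqref{eq:boundary} is therefore at least $1$, and every inequality above is an equality almost everywhere. Equality in the pointwise bound gives (a), equality in \eqref{eq:scaled} gives (b), and equality in $U_h\ge1$ gives (c).
\end{proof}

\subsection{Identifying the outcome}

\begin{lemma}[Positive prices]
\label{lem:positive}
We have $P=\calB$. On $\{p>0\}$, the triple $(\win,v_{\win},p)$ is distributed as in the reference.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tight}(a) and Lemma~\ref{lem:support}, bidder $i$ wins only at prices in $\supp B_i$. In particular $P(\lambda)=1$, and we may assume $\lambda>0$. Define
\[
\Phi_i(v,c)=(v-c)Q_i(c)-\int_0^cP_i(b)\dd b .
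\]
Since $\E[(v-p)\one[\win=i,\ p\le c]]=(v-c)P_i(c)+\int_0^cP_i$, inequality \eqref{eq:master} bounds $\Phi_i(\nu_i(s),c)$ by a quantity that does not depend on $c$.

Call $c>0$ \emph{tight for $i$} if there is $\varphi\in(c,1]$ such that $c$ maximizes both $(\varphi-x)G_i(x)$ and $\Phi_i(\varphi,x)$ over $x\in[0,\varphi)$. By Lemma~\ref{lem:tight}(b), $B_i$-almost every $c>0$ is tight for $i$.

\medskip\noindent\textbf{Regularity.}
At a tight point,
\begin{equation}
\label{eq:margin}
\varphi-c\ge(\varphi-c)G_i(c)\ge\varphi\,G_i(0)\ge c\,\calB(0).
\end{equation}
For $x\in(c,\varphi)$, the inequality $\Phi_i(\varphi,x)\le\Phi_i(\varphi,c)$ gives
\[
(\varphi-x)\big(Q_i(x)-Q_i(c)\big)\le(x-c)Q_i(c)+\int_c^xP_i(b)\dd b\le x-c .
\]
Hence $Q_i(x)-Q_i(c)\le 2(x-c)/(c\,\calB(0))$ whenever $0\le x-c\le c\,\calB(0)/2$.

Fix $y\in(0,\lambda]$. By \eqref{eq:two}, every interval $(y-\eta,y)$ contains tight points of two different bidders, and at least one of these two bidders loses the auction. Apply the last bound to both and let $\eta\downarrow0$. This gives
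\[
\Pr[y\le p\le x]\le\frac{4(x-y)}{y\,\calB(0)}\qquad\text{for } 0\le x-y<y\,\calB(0)/2 .
\]
So $P$, $P_i$ and $Q_i$ are locally Lipschitz on $(0,\infty)$. By continuity and \eqref{eq:margin}, a positive limit of tight points is tight. Thus \emph{every} positive point of $\supp B_i$ is tight for $i$.

\medskip\noindent\textbf{The differential equation.}
At almost every $c\in(0,\lambda)$, all the functions $P_i$ and $B_i$ are differentiable. Let $A=\{i:c\in\supp B_i\}$ and $k=|A|\ge2$. For $i\notin A$ we have $P_i'(c)=B_i'(c)=0$. For $i\in A$, the two first-order conditions at $c$ are $(\varphi-c)G_i'=G_i$ and $(\varphi-c)Q_i'=P$. Therefore
\begin{equation}
\label{eq:foc}
P'-P_i'=P\,G_i'/G_i\qquad(i\in A).
\end{equation}
Summing over $A$ gives $(k-1)P'=(k-1)P\,\calB'/\calB$. So the locally Lipschitz function $P/\calB$ is constant on $(0,\lambda)$. It equals $1$ by continuity at $\lambda$, and right-continuity at $0$ gives $P=\calB$ everywhere.

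Now \eqref{eq:foc} gives $P_i'=G_iB_i'$ almost everywhere, as in the reference. If $i$ wins at a price $c\in(0,\lambda)$ where $G_i$ is differentiable, then $c$ is a best response, so $v_i=c+G_i(c)/G_i'(c)$. This too holds in the reference.
\end{proof}

\begin{lemma}[Zero price]
\label{lem:zeroprice}
On $\{p=0,\ v_{\win}>0\}$, the pair $(\win,v_{\win})$ is distributed as in the reference.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:positive}, $P(0)=\calB(0)$. If $z_h=V_h(0)$, this is the probability of the all-zero profile, so the event is null in both outcomes.

Suppose $z_h>V_h(0)$. By Lemma~\ref{lem:tight}(c), both inequalities in \eqref{eq:zero} are equalities for bidder $h$ and some $v>0$. Hence, when $v_h=0$, a zero price occurs only at the all-zero profile. When $v_h=v>0$, inequality \eqref{eq:adm} with $v'=v$ and $c=0$ shows that $h$ wins whenever the price is zero. So in both outcomes the event has probability $\calB(0)-\prod_jV_j(0)$ and the winner is $h$.

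Let $\hat v$ be the supremum of the values for which $0$ is a best response of bidder $h$. By Lemma~\ref{lem:tight}(a), values above $\hat v$ do not win at price zero. By monotonicity, a value $v\in(0,\hat v)$ has $0$ as its only best response, so its quantiles are at most $z_h$. By Lemma~\ref{lem:tight}(a) and (c), almost every such value wins at price zero with probability $u_h(v)/v=G_h(0)$. Both statements also hold in the reference. The remaining mass sits at $\hat v$ and is the same in both outcomes.
\end{proof}

Lemmas~\ref{lem:positive} and~\ref{lem:zeroprice} show that every admissible outcome is equivalent to the reference. Together with Lemma~\ref{lem:adm}, this proves Theorem~\ref{thm:unique}.

\subsection{Approximate equilibria}

An equilibrium is \emph{$\delta$-approximate} if no deviation gains more than $\delta$. A \emph{$\delta$-grid} is a subset of $[0,1]$ that contains $0$ and meets every subinterval of length $\delta$.

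\begin{corollary}
\label{cor:approx}
Fix a grounded instance with finite supports. Consider $\delta$-approximate communication equilibria with bids restricted to $\delta$-grids, under any tie-breaking rules. As $\delta\to0$, every weak limit point of their outcomes is equivalent to the \BNE{} outcome.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:adm}, replace $c+\eta$ by a grid point in $(c,c+2\delta]$. For fixed $c<v$ and small $\delta$, this gives \eqref{eq:adm} up to an error $3\delta$. Also $u_i(0)\ge-\delta$. These inequalities pass to a weak limit at every $c$ that is not an atom of the limiting price. The right side of \eqref{eq:adm} is right-continuous in $c$, so the limit is admissible.
\end{proof}

In finite Bayesian games, the empirical play of Fujii's dynamics \cite{Fuj23} approaches the set of communication equilibria. On the instances of Corollary~\ref{cor:approx}, it therefore approaches the \BNE{} outcome as the regret vanishes and the grid is refined. We do not claim a rate.

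\section{Mediated Equilibria for Independent Valuations}
\label{sec:independent}

\begin{theorem}[Tight \PoS]
\label{thm:independent}
For independent valuations, the Price of Stability is $1-1/e^2$ for each of \SFCE, \ANFCE{} and \Com. On grounded instances, the Price of Anarchy for \SFCE{} and \Com{} is also $1-1/e^2$.
\end{theorem}

The lower bound on the \PoS{} follows from Proposition~\ref{prop:known}, since each concept contains \BNE. For the upper bound we approximate the worst case of \cite{JL22} by instances in which each bidder has a single positive value, so that both parts of Theorem~\ref{thm:unique} apply.

Let $\lambda=1-4/e^2$, and define $\varphi\colon[0,\lambda]\to[0,1)$ by
\[
\varphi(1-t^2e^{2-2t})=1-te^{2-2t},\qquad t\in[1,2].
\]
This is the bid-to-value mapping of the low bidders in \cite{JL22}. It is continuous and strictly increasing, and $\varphi(c)>c$ for $c>0$.

\begin{example}
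\label{ex:independent}
Fix $m\ge2$. Put $c_k=k\lambda/m$ and $w_k=\varphi(c_k)$, and let $\psi(c)=w_k$ for $c\in(c_{k-1},c_k]$. Choose an integer $N\ge m$ with $N(1-\lambda)(w_{k+1}-w_k)\ge1$ for $1\le k<m$. Define CDFs on $[0,\lambda]$ by
\begin{align*}
B_k(c)&=\Big(\frac{1-c_k}{1-c}\Big)^{1/N}\quad\text{on }[c_{k-1},c_k],\qquad 1\le k\le m,\\
B_H(c)&=\exp\Big(-\int_c^\lambda\Big(\frac1{\psi(x)-x}-\frac{1-1/N}{1-x}\Big)\dd x\Big),
\end{align*}
where $B_k$ is constant on $[0,c_{k-1}]$ and on $[c_k,\lambda]$. The integrand is positive and bounded, since $x<\psi(x)<1$ and $\psi(x)-x$ is bounded away from zero. The values are independent.
\begin{itemize}
\item Bidder $H$ has value $0$ with probability $\epsilon=B_H(0)/m$, and value $1$ otherwise.
\item For each $k$ there is a group of $N$ bidders. Each has value $0$ with probability $B_k(0)$, and value $w_k$ otherwise.
\end{itemize}
\end{example}

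\subsection{The focal equilibrium}

In the \emph{focal} profile, zero values bid zero and positive values randomize so that the overall bid distributions are $B_H$ and $B_k$. Ties favor $H$. The product of the low bidders' CDFs is $(1-\lambda)/(1-c)$. The CDF $\calB$ of the price therefore satisfies
\begin{equation}
\label{eq:focal}
\frac{\calB'(c)}{\calB(c)}=\frac1{\psi(c)-c}+\frac1{N(1-c)}\qquad\text{for almost every } c\in(0,\lambda).
\end{equation}

\begin{lemma}[Equilibrium]
The focal profile is a \BNE.
\end{lemma}

\begin{proof}
Zero values bid optimally, and bids above $\lambda$ are worse than $\lambda$. With value $1$, bidder $H$ earns $1-\lambda$ from every bid in $[0,\lambda]$.

Consider a bidder with value $w_k$ and competing bid distribution $G=\calB/B_k$. For $0<c<\min(w_k,\lambda)$, the derivative of $(w_k-c)G(c)$ has the sign of $G'/G-1/(w_k-c)$. By \eqref{eq:focal}, this quantity is zero on $(c_{k-1},c_k)$. It is positive below $c_{k-1}$, where $\psi<w_k$. Above $c_k$ it is at most zero, because
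\[
\frac1{w_k-c}-\frac1{\psi(c)-c}\ge\psi(c)-w_k\ge\frac1{N(1-\lambda)}\ge\frac1{N(1-c)} .
\]
So all bids in $(c_{k-1},c_k]$ are optimal.
\end{proof}

\begin{lemma}[Efficiency]
\label{lem:efficiency}
We have $\OPT\ge1-1/m$. The welfare of the focal equilibrium is at most $1-1/e^2+o(1)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Bidder $H$ alone gives $\OPT\ge1-\epsilon\ge1-1/m$. The low bidders win at price $c$ with density $\calB(c)/(1-c)$, and the winner's value is then $\psi(c)$. Hence
\[
1-\FPA\ \ge\ \int_0^\lambda\frac{1-\psi(c)}{1-c}\,\calB(c)\dd c .
\]
As $m\to\infty$, we have $\psi\to\varphi$ pointwise, with $\psi\ge\varphi$. Under the substitution $c=1-t^2e^{2-2t}$,
\[
\mathrm{d}c=2t(t-1)e^{2-2t}\dd t,\qquad\frac{\mathrm{d}c}{\varphi(c)-c}=2\dd t,\qquad\frac{1-\varphi(c)}{1-c}=\frac1t .
\]
By \eqref{eq:focal} and dominated convergence, $\calB(c)\to e^{2t-4}$. The integral therefore tends to
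\[
\int_1^2\frac1t\cdot e^{2t-4}\cdot2t(t-1)e^{2-2t}\dd t=\frac2{e^2}\int_1^2(t-1)\dd t=\frac1{e^2}.\qedhere
\]
\end{proof}

\subsection{Uniqueness of outcomes}

\begin{proof}[Proof of Theorem~\ref{thm:independent}]
Example~\ref{ex:independent} is grounded, and each bidder has one positive value. Apply Theorem~\ref{thm:unique} with the focal equilibrium as the reference. Under any tie-breaking rule, every \SFCE, \ANFCE{} and communication equilibrium has the focal welfare. Lemma~\ref{lem:efficiency} then gives $\PoS\le1-1/e^2$.

On any grounded instance, Theorem~\ref{thm:unique} and Proposition~\ref{prop:known} show that every communication equilibrium has welfare at least $(1-1/e^2)\OPT$. The same example shows that this is tight.
\end{proof}

\section{Mediated Equilibria for Correlated Valuations}
\label{sec:correlated}

\begin{theorem}[Tight \PoS]
\label{thm:correlated}
For correlated valuations, the Price of Stability is $1-1/e$ for each of \SFCE, \ANFCE{} and \ANFCCE.
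\end{theorem}

The lower bound is Proposition~\ref{prop:smooth}. For the upper bound we take the instance of \cite[Section~5]{JL23}, which perturbs that of \cite{S14}, and increase the number of low bidders from two to $k$. Many copies keep the price close to their value even at a coarse equilibrium.

\begin{example}
\label{ex:correlated}
Fix $\epsilon\in(0,1)$ and $k\ge2$.
\begin{itemize}
\item Bidders $L_1,\dots,L_k$ all have the same value $v$, with CDF $W(x)=\frac{\epsilon+1/e}{\epsilon+1-x}$ on $[0,1-1/e]$.
\item Independently, bidder $H$ has value $0$ with probability $\epsilon$, and value $1$ otherwise.
\end{itemize}
\end{example}

\subsection{The focal equilibrium}

The function $f(x)=(1-x)^+W(x)$ is continuous on $[0,\infty)$, strictly decreasing on $[0,1]$, and zero beyond $1$. Let the low bidders bid $v$, let $H$ bid zero, and let ties favor $H$. Each low bidder faces a rival bid equal to her value and cannot profit. With value $1$, bidder $H$ earns $f(0)$ and would earn at most $f(x)$ from a bid $x$. So this profile is a \BNE, and all three concepts are nonempty on the instance.

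\subsection{Efficiency of all equilibria}

\begin{lemma}
\label{lem:coarse}
Fix $\epsilon$ and let $k\to\infty$. Uniformly over tie-breaking rules, every \ANFCCE{} of Example~\ref{ex:correlated} has welfare at most $\E[v]+W(0)+o(1)$.
\end{lemma}

\begin{proof}
Let $X=(v-p)^+$. A low bidder who deviates to a uniform bid in $[0,v]$ wins whenever that bid exceeds $p$. She therefore earns at least $\E[X^2]/2\ge\E[X]^2/2$ in expectation. The total utility of the low bidders is at most $\E[X]$. Hence $\E[X]\le2/k$.

A bidder with value zero never wins at a positive price, so all bids are zero at the all-zero profile. This profile has positive probability and the mediator is value-blind. Hence the low bidders almost surely bid zero whenever $v=0$. Small positive bids then show that
\[
u_H(1)\ge W(0)=f(0).
\]

Let $b=s_H(1,\omega)$, which is independent of $v$, and put $\tau=k^{-1/2}$. If $H$ wins with value $1$, then $v\le b+\tau$ or $X>\tau$. By Markov's inequality, $\Pr[X>\tau\mid v_H=1]\le2\tau/(1-\epsilon)$. Also, $W$ is $e$-Lipschitz on $[0,\infty)$. With $\rho=(e+2/(1-\epsilon))\tau$, we obtain
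\[
u_H(1)\le\E[f(b)]+\rho,\qquad\Pr[\win=H\mid v_H=1]\le\E[W(b)]+\rho .
\]
The first inequality gives $\E[f(0)-f(b)]\le\rho\to0$, so $b\to0$ in probability, uniformly over equilibria. The second then gives $\Pr[\win=H\mid v_H=1]\le W(0)+o(1)$. The welfare is at most $\E[v]+\Pr[\win=H\mid v_H=1]$.
\end{proof}

As $\epsilon\to0$, we have $\E[v]\to1-2/e$ and $W(0)\to1/e$, while $\OPT\ge1-\epsilon$. Since $\SFCE\subseteq\ANFCE\subseteq\ANFCCE$, Lemma~\ref{lem:coarse} proves Theorem~\ref{thm:correlated}.

\section{Equilibria Worse than Bayesian Nash Equilibria}
\label{sec:limits}

We now show that Theorem~\ref{thm:unique} does not extend to all independent instances, even if mixtures of \BNE{} are allowed as references.

\begin{theorem}
\label{thm:counter}
Some independent instance has a communication equilibrium with welfare $\frac{55}{64}\OPT<(1-1/e^2)\OPT$.
\end{theorem}

\begin{proof}
Let $y=w=5/8$ and $n=25$. Bidder $H$ has value $1$ and bidder $D$ has value $0$. Each of $L_1,\dots,L_n$ independently has value $0$ with probability $y^{1/n}$, and value $w$ otherwise. Ties favor $H$. Put
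\[
z=y^{(n-1)/n},\qquad a=(1-1/e)w,\qquad u=zw/e,\qquad T=w-u>a .
\]
Let $J$ be the distribution on $[0,a]$ with CDF $J(b)=(w/e)/(w-b)$. Its mean is $\mu=w-2w/e$. Let $\tilde J$ have density $(T-b)/(T-\mu)$ with respect to $J$. The mediator acts as follows.
\begin{itemize}
\item A bidder $L_j$ who reports $0$ is told to bid $0$. One who reports $w$ is told an independent bid in $(a,T]$, drawn so that her overall bid CDF is $B(b)=(u/(w-b))^{1/(n-1)}$ on $[a,T]$. This is consistent because $B(a)=y^{1/n}$.
\item If no $L_j$ reports $w$, then $H$ and $D$ are told the same bid, drawn from $J$.
\item Otherwise $D$ is told $a$, and $H$ is told an independent bid drawn from $\tilde J$.
\end{itemize}
Bidder $H$ wins exactly when no $L_j$ has value $w$. The welfare is $y+(1-y)w=55/64$, and $\OPT=1$.

Bidders with value zero never win and cannot profit. Consider $L_j$ with value $w$. Whatever she reports, her recommendation is independent of the highest competing bid. If she reports $0$, that bid has CDF $u/(w-b)$ on $[0,T]$. If she reports $w$, it has the same CDF on $[a,T]$ and no mass below $a$. So no deviation earns more than $u$, which is her equilibrium utility.

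Now let $H$ be told $b$, and let $\theta$ be her posterior probability that no $L_j$ has value $w$. Obedience earns $(1-b)\theta$. A lower bid loses to $D$, and a bid in $(b,a]$ only raises the price. A bid $x\in[a,T]$ earns
\[
(1-x)\Big(\theta+(1-\theta)\,\frac{B(x)^n-y}{1-y}\Big).
\]
This is convex in $x$, because $(1-x)(w-x)^{-\alpha}=(1-w)(w-x)^{-\alpha}+(w-x)^{1-\alpha}$ is convex for $\alpha=n/(n-1)$. It thus suffices to check $x=T$, that is, $(1-b)\theta\ge1-T$. Since
\[
\frac{\theta}{1-\theta}=\frac{y(T-\mu)}{(1-y)(T-b)},
\]
this condition is equivalent to $y(1-\mu)\ge1-T$, and hence to $(2y-z)w/e\ge(1-y)(1-w)$. With our numbers it reads $2-(8/5)^{1/25}\ge9e/25$. The left side exceeds $0.98$ and the right side is below $0.98$.
\end{proof}

A mediator who observes the values can make matters much worse. The next observation settles two of the entries left open in \cite[Tables~1 and~2]{JL23}, under the definitions of that paper. It uses the value distribution of \cite{S14}, with the duplicate bidder replaced by a recommendation.

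\begin{proposition}
For independent valuations, the Price of Anarchy is $1-1/e$ for \BCE. It is also $1-1/e$ for \BCCE{} without overbidding.
\end{proposition}

\begin{proof}
The lower bounds are Proposition~\ref{prop:smooth}. Let $H$ have value $1$, and let $L$ have value $v$ with CDF $(1/e)/(1-x)$ on $[0,1-1/e]$. Ties at zero favor $H$, and other ties favor $L$. In both constructions $L$ bids $v$.

For \BCE, add a bidder $D$ with value zero who is told to bid $v$, and tell $H$ to bid zero. For \BCCE, tell $H$ to bid $v$, so that nobody overbids.

In both cases $L$ faces a bid equal to her value and cannot profit. Bidder $H$ earns $1/e$, and no fixed bid earns more. In the first construction her recommendation is constant, and $D$ never wins. The welfare is $1/e+\E[v]=1-1/e$, while $\OPT=1$.
\end{proof}

\end{document}
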